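\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\av#1{\langle #1\rangle}
\def\avv#1{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{The fluctuation conductivity of layered superconductors beyond\\ the Aslamazov-Larkin regime, for any singlet pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete first order fluctuation correction to the dc conductivity for any one-component singlet pairing, Fermi surface and Born scattering probability $W$, at any $\epsilon=\ln(T/T_c)>0$ and any $T\tau$. Such a formula was available only for isotropic $s$-wave pairing with point impurities. We recover it in the dirty limit and correct it in the clean one. For $d$-wave layers with point impurities the first departure from the Aslamazov-Larkin law is a logarithm. We find its coefficient at any disorder, and it is positive whenever $T_c$ exceeds $5\%$ of its clean value. In clean layers the high temperature tail is $(2e^2/\pi)T\tau^2W(\pi)/\epsilon$ for every symmetry, rather than $1/\epsilon^3$. For small angle scattering we obtain a universal crossover function whose exponent stays below 2 at all temperatures.
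\end{abstract}
\maketitle

The coherence length of high temperature superconductors (HTS) is so short that pairing fluctuations remain visible in the conductivity tens of kelvins above $T_c$. In the two-dimensional regime the excess conductivity first follows the Aslamazov-Larkin (AL) law $e^2/16\hbar s\epsilon$, where $s$ is the interlayer distance \cite{AL,LV}. Cimberle {\it et al.} \cite{Cim} reported that in three compounds it turns into a $1/\epsilon^3$ law at $\epsilon\approx0.23$. They identified this with the short wavelength asymptotics of Ref.~\cite{RVV}. The steep fall was later described by a phenomenological cutoff \cite{Vidal}, and Caprara {\it et al.} \cite{Cap} found that neither a momentum cutoff nor a $q^4$ term accounts for it.

Outside the Ginzburg-Landau region the AL diagram cannot be separated from the Maki-Thompson (MT) and density of states (DOS) ones. Their sum was studied near $T_c$ for layered \cite{Dorin} and very clean \cite{Liv} materials, and at all temperatures for dirty films \cite{TSF}. The most general result is that of Stepanov and Skvortsov \cite{SS}. It covers arbitrary $T$ and $T\tau$, and shows that the $(T\tau)^2$ terms cancel and that the clean tail behaves as $T\tau/\epsilon$. It assumes isotropic $s$-wave pairing and point impurities, whereas HTS are $d$-wave. For unconventional pairing we know only of results near the thermal transition \cite{Yip} or near a pair breaking quantum critical point \cite{SL}.

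Here we remove these restrictions. We obtain the conductivity from the equilibrium current noise, generated by a counting field \cite{LLL,BN}. Bagrets and Levchenko \cite{BL} applied this device to the fluctuation determinant near $T_c$. Its advantage is that the problem stays stationary, so that all the diagrams come from one $2\times2$ determinant.

We set $\hbar=k_B=1$ and assume weak coupling, $E_F\gg T,1/\tau$, and no magnetic field. The Fermi surface is inversion symmetric and otherwise arbitrary, for instance a corrugated cylinder. Brackets $\av{\cdots}$ denote the average over it, weighted with the density of states, and $\avv{\cdots}$ is the average over two points $k,k'$. The pairing form factor $\phi(k)$ is real and even, with $\av{\phi^2}=1$. The probability $W(k,k')$ of nonmagnetic scattering is symmetric and inversion invariant. Write $v=v_x$ and $\partial=\partial/\partial q_x$. The collision operator $I$, the mean free path $\ell(k)$ and an integral operator $J$ are defined by
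\[
(Ia)(k)=\av{W(k,k')[a(k)-a(k')]}_{k'},\qquad I\ell=v,\qquad J(k,k')=W(k,k')[\ell(k)-\ell(k')]^2,
\]
with $\ell$ odd. The Cooperon is $R(z,{\bf q})=(-iz+i{\bf v}\cdot{\bf q}+I)^{-1}$. With $\Psi=R\phi$ and $C=\av{\phi\Psi}$, the retarded fluctuation propagator is $L=1/K$, where
\begin{equation}
K(\omega,{\bf q})=\ln\frac T{T_{c0}}+4\pi T\sum_{n\ge0}\left[\frac1{2\varepsilon_n}-C(\omega+2i\varepsilon_n,{\bf q})\right],\qquad \Gamma=-\im K. \label{K}
\end{equation}
Here $\varepsilon_n=\pi T(2n+1)$ and $T_{c0}$ is the clean critical temperature. We need four blocks, all functions of $z$ and ${\bf q}$:
\begin{align}
H&=\av{\phi\ell R\ell\phi}-\av{\phi\ell^2\Psi},& X&=\av{\Psi J\Psi^*}-2\re H,\nonumber\\
U&=\av{\Psi vRv\Psi},& Y&=H+2\av{\phi\ell Rv\Psi}-\av{\Psi V\Psi}. \label{blocks}
\end{align}
In $V=(I\ell^2)+J/2$ the first term acts by multiplication. The thermal factors are
\[
b=\coth\frac\omega{2T},\quad F_\pm=\tanh\frac{z\pm\omega}{4T},\quad S_\pm=\sqrt{1-F_\pm^2},\quad u_1=(b^2-1)(F_+-F_-),\quad u_2=bS_-^2 .
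\]

Our main result is the sum of all AL, MT and DOS terms:
\begin{align}
\delta\sigma_{xx}=\frac{e^2}{4T}\int_{\bf q}\int\frac{d\omega}{2\pi}\Big\{&4(b^2-1)\big[2(\im[L\,\partial K])^2-|L|^2(\partial\Gamma)^2\big]\nonumber\\
&+\int dz\,\big[u_1(\im L)\re(X+Y-U)+u_2\im[L(Y+U)]\big]\Big\}. \label{main}
\end{align}
The integral $\int_{\bf q}=\int d^dq/(2\pi)^d$ is done last, up to a cutoff $v_Fq\sim\Lambda\gg T,1/\tau$. As in Ref.~\cite{SS}, the result is defined up to a temperature independent constant, which renormalizes the Drude conductivity.

To derive Eq.~(\ref{main}), put the constant vector potentials $eA_x=\pm i\lambda$ on the two branches of the Keldysh contour. By the Nyquist theorem, the $\lambda^2$ term of $\ln Z$ per unit time and volume is $4T\sigma_{xx}\lambda^2/e^2$. The Gaussian integral over the order parameter $\Delta$ therefore gives
\begin{equation}
\delta\sigma_{xx}=-\frac{e^2}{4T}\int_{\bf q}\int\frac{d\omega}{2\pi}\,[\lambda^2]\ln\det\hat K, \label{det}
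\end{equation}
where $[\lambda^2]$ extracts a Taylor coefficient and $\hat K$ is the kernel of the linearized gap equation. We find $\hat K$ from the Eilenberger equation
\[
\big[E\tau_3+i\lambda v\sigma_z\tau_3-\phi\check\Delta+\tfrac i2\av{W\check g}_{k'},\,\check g\big]+i{\bf v}\cdot\nabla\check g=0,\qquad \check g^2=1,
\]
where $\tau_3$ acts in Nambu space and the Pauli matrices $\sigma_i$ act on the branches.

A similarity transformation by $\exp(E\sigma_z/4T)$, which leaves $\det\hat K$ unchanged, brings the normal solution to the form $\tau_3(\sigma_z\cos\alpha+\sigma_x\sin\alpha)$. At $\lambda=0$ one has $\cos\alpha=\tanh(E/2T)$. In general, with $\delta\alpha=\alpha(k)-\alpha(k')$,
\[
2\lambda v\sin\alpha+\av{W\sin\delta\alpha}_{k'}=0 .
\]
To first order the solution is the equilibrium one with $E\to E+4T\lambda\ell(k)$. An infinitesimal energy relaxation rate is needed to fix the second order remainder, which we show below to drop out.

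The anomalous function connects the energies $E_\pm=(z\pm\omega)/2$, with angles $\alpha_\pm$. The normalization $\check g^2=1$ restricts it to $\sum_{\mu=\pm}f_\mu\,e_\mu(\alpha_+)e_\mu(\alpha_-)^T$, where $e_+=(\cos\frac\alpha2,\sin\frac\alpha2)^T$ and $e_-=(-\sin\frac\alpha2,\cos\frac\alpha2)^T$. Projecting the equation on these vectors gives $\sum_{\mu'}M_{\mu\mu'}f_{\mu'}=2i\phi\,e_\mu(\alpha_+)^T\Delta\,e_\mu(\alpha_-)$, with
\begin{align*}
M_{++}=M_{--}^*&=-i(z-{\bf v}\cdot{\bf q})+\sum_\pm\Big[\lambda v\cos\alpha_\pm+\tfrac12\av{W\cos\delta\alpha_\pm}_{k'}\Big]-W\cos\frac{\delta\alpha_+}2\cos\frac{\delta\alpha_-}2,\\
M_{+-}=M_{-+}&=-W\sin\frac{\delta\alpha_+}2\sin\frac{\delta\alpha_-}2 .
\end{align*}
The terms in which $W$ is not averaged are integral kernels.

Put $h=F_++F_-$ and $d=F_+-F_-$, and let a prime on a thermal factor mean $4T\partial_z$, so that $h'=S_+^2+S_-^2$. We have $\delta\alpha_\pm=-2\lambda S_\pm[\ell(k)-\ell(k')]$ to first order, and $2v\ell-\av{J}_{k'}=I\ell^2$. Hence, to second order,
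\begin{equation}
G\equiv(M^{-1})_{++}=(R^{-1}+\lambda hv+\lambda^2h'V)^{-1},\qquad G_\times\equiv(M^{-1})_{+-}=\lambda^2S_+S_-RJR^* . \label{G}
\end{equation}
The sum and the difference of the two components of $\Delta$ couple to $f_\pm$ through $p=\cos\frac{\alpha_+-\alpha_-}2$ and $\pm m$, where $m=\cos\frac{\alpha_++\alpha_-}2$. In this basis $\hat K$ has diagonal elements $-iP$, $-iN$ and off-diagonal elements $A$. Thus $-\det\hat K=A^2+PN$, with
\begin{align}
A&={\rm const}-\tfrac12\im\int dz\,\av{\phi p\,G\,m\phi},\nonumber\\
P&=\tfrac12\re\int dz\,[C-\av{\phi p\,(G+G_\times)\,p\phi}],\qquad
N=\tfrac12\re\int dz\,[C-\av{\phi m\,(G-G_\times)\,m\phi}]. \label{APN}
\end{align}
The constant in $A$ and the term $\frac12\re\int C\,dz=\pi/2$ contain the bare coupling and the usual contribution of states far from the Fermi surface. They do not depend on $\lambda$, and are fixed by requiring $A^2+PN=|K|^2$ at $\lambda=0$.

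With $t=\tanh(\omega/4T)$, the addition formulas give at $\lambda=0$
\begin{gather}
p=\sqrt{S_+S_-}\cosh\frac z{4T},\quad m=\sqrt{S_+S_-}\sinh\frac z{4T},\quad 2pm=h,\quad p^2=1-\frac{td}2,\quad m^2=1-\frac d{2t},\nonumber\\
hd=-d',\qquad h^2=4-h'-2bd,\qquad (b+F_-)d=S_-^2,\nonumber\\
(b+F_-)S_+^2=(b-F_+)S_-^2=\tfrac12(t^{-1}-t)S_+S_-=u_1 . \label{id}
\end{gather}
Subscripts on $A,P,N$ will denote the order in $\lambda$. Thus $A_0=\re K$, $P_0=t\Gamma$ and $N_0=\Gamma/t$, where $\Gamma=\frac14\int dz\,d\re C$.

At finite $\lambda$ the argument $z$ of $p$ and $m$ is shifted by $8T\lambda\ell$. For $w,\tilde w\in\{p,m\}$, Eq.~(\ref{G}) then yields
\begin{align}
\av{\phi wG\tilde w\phi}={}&w\tilde w\,C+\lambda\big[2(w\tilde w)'D-hw\tilde w\,C_v\big]\nonumber\\
&+\lambda^2\big[2(w\tilde w)''\av{\phi\ell^2\Psi}+4w'\tilde w'H-2h(w\tilde w)'D_v+w\tilde w\,(h^2U-h'\av{\Psi V\Psi})\big]. \label{exp}
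\end{align}
Here $D=\av{\phi\ell\Psi}$, $C_v=\av{\Psi v\Psi}=i\partial C$ and $D_v=\av{\phi\ell Rv\Psi}=i\partial D$. Also $i\partial C_v=2U$.

Two rules simplify the rest. First, by inversion symmetry a block $B$ obeys $B(-z)=\pm B(z)^*$, according to whether it contains an even or odd number of factors $v$ and $\ell$. Second, a function analytic in the upper half plane of $\omega$ and decaying faster than $1/\omega$ integrates to zero. We write $\simeq$ for equality up to real or imaginary parts of such functions. Since $L\sim1/\ln\omega$, this removes every term $\int dz\,a(F_-)\im(LB)$ met below, with $a$ a polynomial and $B$ free of $R^*$. Indeed, closing the $z$ contour upwards leaves only $B$ and its derivatives at $\omega+2i\varepsilon_n$.

The linear term of Eq.~(\ref{exp}), together with Eq.~(\ref{id}) and $\int C_v\,dz=0$, gives
\[
A_1=\re K_1-2b\,\partial\Gamma,\qquad P_1=-t\im K_1+2\partial A_0,\qquad N_1=-t^{-1}\im K_1+2\partial A_0,
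\]
where $K_1=i\int dz\,S_-^2(D+C_v/2)$ is a retarded function. With $\tilde K=K+\lambda K_1$, these terms turn $A^2+PN$ into
\[
|\tilde K|^2+4\lambda b\im[\tilde K^*\partial K]+4\lambda^2[b^2(\partial\Gamma)^2+(\partial A_0)^2].
\]
We expand the logarithm and use $\re(LK_1)^2\simeq\re(L\partial K)^2\simeq0$ and $\partial K_1=\int dz\,S_-^2(D_v+U)$. The coefficient of $\lambda^2$ is
\begin{equation}
-4(b^2-1)\big[2(\im[L\partial K])^2-|L|^2(\partial\Gamma)^2\big]-4\int dz\,u_2\im[L(D_v+U)]+\partial\big(4b\im[LK_1]\big). \label{one}
\end{equation}
The last term is a surface term at $v_Fq\sim\Lambda$. There $K$, $K_1/T$ and $b$ can be replaced in the $\omega$ integral by their $T=0$ values, with an error that vanishes as $\Lambda\to\infty$. It therefore adds only a constant to $\delta\sigma$.

The quadratic terms enter the logarithm as $2A_2\re L+(P_2/t+tN_2)\im L$. By the first rule and $p^2/t+tm^2=2b-d$, a term $w\tilde wB$ of Eq.~(\ref{exp}) contributes $-\int dz\,(b+F_-)\im(LB)$. A term $(w\tilde w)'B$ contributes $-\int dz\,S_-^2\im(LB)$, and the terms $(w\tilde w)''B$ are $\simeq0$. Direct differentiation shows that
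\[
4w'\tilde w'-(w\tilde w)''-h'w\tilde w=-2S_+S_-,\quad 2S_+S_-,\quad 0\qquad\mbox{for}\quad w\tilde w=pp,\quad mm,\quad pm.
\]
This remainder combines with $G_\times$ into the block $X$. From Eq.~(\ref{id}),
\[
(b+F_-)h'\simeq u_1+u_2,\qquad S_-^2h\simeq u_2-u_1,\qquad (b+F_-)h^2\simeq-u_1-3u_2 .
\]
The quadratic terms thus sum to
\begin{equation}
\int dz\,\Big\{-u_1X\im L+\im\Big[L\Big(-(u_1+u_2)(H-\av{\Psi V\Psi})+2(u_2-u_1)D_v+(u_1+3u_2)U\Big)\Big]\Big\}. \label{two}
\end{equation}

Finally, a second order change $\delta F_\pm(k)$ of $\cos\alpha_\pm$ does not affect $M$ to this order. It changes $2pm$ by $\delta F_++\delta F_-$ and $p^2/t+tm^2$ by $\delta F_--\delta F_+$. Its contribution is
\[
-\tfrac12\int dz\,\av{\delta F_+\im(L^*\phi\Psi)+\delta F_-\im(L\phi\Psi)}.
\]
Each term vanishes by the second rule on integrating over $\omega$ at fixed $E_+$ or $E_-$. Inserting the sum of Eqs.~(\ref{one}) and (\ref{two}) into Eq.~(\ref{det}) gives Eq.~(\ref{main}).

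We turn to the consequences. From now on the layers are decoupled, the Fermi surface is a circle, and $W$ is a smooth function of the scattering angle $\chi$. Then $\ell=\tau v$ with $1/\tau=\av{W(1-\cos\chi)}$. We quote the mean of the $xx$ and $yy$ components per layer; the bulk value is $\delta\sigma/s$. If $\av\phi\ne0$, the MT term needs its usual infrared dephasing cutoff.

\begin{itemize}
\item[1)] Take $\phi=1$ and $W=1/\tau$, the case of Ref.~\cite{SS}. In units $\tau=v_F=1$ that paper uses $f_m=\av{(1-iz+iq\cos\theta)^{-m}}$, the same averages $g_m$ with an extra factor $i\cos\theta$, and $\gamma=1/(1-f_1)$. Our blocks, summed over both directions, are
\begin{gather*}
H=f_1-\gamma f_1-\gamma g_1^2,\qquad X=2|\gamma|^2(|f_1|^2-|g_1|^2)-2\re H,\qquad U=\gamma^2f_3-\gamma^3g_2^2,\\
Y=f_1-\gamma^2f_1+2\gamma f_2-(\gamma+\gamma^2)g_1^2-2\gamma^2g_1g_2 .
\end{gather*}
The first line of Eq.~(\ref{main}) is Eq.~(27) of Ref.~\cite{SS}. The combinations $Y+U$ and $-2\re(X+Y-U)$ correspond to the summed kernels $\Sigma^R$ and $\Sigma^Z$ of their Eqs.~(26), and all terms free of $g_m$ coincide. For $T\tau\ll1$ the whole integrand coincides with their Eqs.~(35), (36) and (38), and so the result agrees with Ref.~\cite{TSF}.

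At finite $T\tau$ there is a difference. For example, $Y+U$ exceeds their kernel by
\[
-(1+\gamma^2)g_1^2+2\gamma g_1g_2+3\gamma^2g_2^2 .
\]
Such terms have the form of a single impurity line separating the two current vertices. They matter at leading order for $T\tau\gg1$, where we find $f_2-f_1^2-g_1^2$ in place of $f_2-f_1^2$ in their Eq.~(54). The term $g_1^2$ supplies the cosine in the transport factor $1-\cos\chi$, without which forward scattering would relax the current. Item 3 gives an independent check.

\item[2)] Take $\phi=\sqrt2\cos2\theta$ and $W=1/\tau$. Define $\rho=1/4\pi T_c\tau$ and
\[
\zeta_j=\sum_{n\ge0}(n+\tfrac12+\rho)^{-j},\qquad \tilde\zeta=\sum_{n\ge0}(n+\tfrac12)^{-1}(n+\tfrac12+\rho)^{-5}.
\]
For $\epsilon\to0$ at any fixed $\rho$,
\begin{gather}
\delta\sigma=\frac{e^2}{4\pi^2}\left[\frac{\zeta_2}{2(1-\rho\zeta_2)\,\epsilon}+\kappa\ln\frac1\epsilon+O(1)\right],\nonumber\\
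\kappa=\frac4\rho+\frac{3\zeta_4}{\zeta_3}-\frac{\zeta_3}{\zeta_2}-\frac{\zeta_2(6\zeta_5+\rho\tilde\zeta)}{4\zeta_3^2}. \label{dwave}
\end{gather}

To see this, use units $4\pi T=1$ and put $\nu=\rho-iz$. With $r=(\nu+i{\bf v}\cdot{\bf q})^{-1}$ one has $C=\av{\phi^2r}+\av{\phi r}^2/(\tau-\av r)$. The $q^4$ term is needed only linearly, so it can be averaged over the direction of ${\bf q}$:
\[
C=\frac1\nu-\frac{v_F^2q^2}{2\nu^3}+\frac{v_F^4q^4}{\nu^5}\left[\frac38+\frac{\rho}{16(\nu-\rho)}\right]+\dots
\]
Hence $K=E_x-i\gamma_x\omega+\zeta_3\omega^2+\dots$, where $x=\zeta_3v_F^2q^2/2$ and
\[
E_x=(1-\rho\zeta_2)\epsilon+x-\frac{6\zeta_5+\rho\tilde\zeta}{4\zeta_3^2}\,x^2,\qquad \gamma_x=\zeta_2-\frac{3\zeta_4}{\zeta_3}\,x .
\]
After the $\omega$ integration, the singular part of the first line of Eq.~(\ref{main}) is
\[
\frac{e^2}{4\pi^2}\int x\,dx\,\frac{(\gamma_x\,dE_x/dx-E_x\,d\gamma_x/dx)^2}{E_x^3\,(\gamma_x^2+2\zeta_3E_x)^{1/2}} .
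\]
Its leading term is the pole in Eq.~(\ref{dwave}). At $\epsilon=0$ the integrand is $\zeta_2/x^2+(\kappa-4/\rho)/x+\dots$, which gives the last three terms of $\kappa$.

In the second line, $u_1\approx u_2\approx(2T/\omega)\,{\rm sech}^2(z/4T)$ at small $\omega$, and $\int\frac{d\omega}{2\pi}\frac{2T}\omega\im L\approx T/E_x$. At $q=0$ we have $\Psi=\phi/\nu$, so $H=X=0$ and $Y=\tau v_F^2/\nu^2$. The isotropic diffusion pole enters $\Psi$ with amplitude $O(q^2)$ and $R\ell\phi$ with amplitude $O(q)$, so it adds only $O(q^2)$ after the $z$ integration. Since $\int dz\,{\rm sech}^2(z/4T)\,\nu^{-2}=4\zeta_3/\pi$, the second line gives $(4e^2/\pi)T\tau\ln(1/\epsilon)$. This is the term $4/\rho$.

The sign of $\kappa$ follows from elementary bounds. With $a=\frac12+\rho$ one has $\tilde\zeta\le2\zeta_5$, $\zeta_{j+1}\le\zeta_j/a$, $\zeta_3^2\le\zeta_2\zeta_4$ and $\zeta_2\le a^{-1}+a^{-2}\le2a\zeta_3$. Therefore
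\[
\kappa\ge\frac4\rho-(1+\rho)\frac{\zeta_4}{\zeta_3}\ge\frac4\rho-\frac{2+2\rho}{1+2\rho}.
\]
This is positive for $\rho\le3$, that is, for $T_c/T_{c0}\ge e^{-46/15}\approx0.047$. The in-plane conductivity of such a $d$-wave layer thus leaves the AL line upwards. The negative DOS logarithm of the $s$-wave theory \cite{Dorin,LV} does not carry over to it.

\item[3)] Consider the clean limit at fixed $\epsilon$, for any $\phi$. Let $\Psi_0=i\phi/(z-{\bf v}\cdot{\bf q}+i0)$, and let a bar denote a value at $k'$. In $H$ the terms of order $\tau^2$ cancel, and the next order gives $H=-\frac12\av{\Psi_0J\Psi_0}$. The only blocks of order $\tau$ are then
\begin{equation}
X=2\pi^2\avv{J\phi\bar\phi\,\delta(z-{\bf v}\cdot{\bf q})\,\delta(z-\bar{\bf v}\cdot{\bf q})},\qquad Y=\tfrac12\avv{J(\Psi_0-\bar\Psi_0)^2}. \label{clean}
\end{equation}
These forms hold for any Fermi surface. For the circle, $J=\tau^2v_F^2W(1-\cos\chi)$, and $X$ contributes
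\begin{equation}
\delta\sigma_X=\frac{e^2\tau^2v_F}{8T}\Big\langle\!\!\Big\langle W\Big|\sin\frac\chi2\Big|\,\phi\bar\phi\int_{-\infty}^\infty dq\int\frac{d\omega}{2\pi}\,u_1\im L\Big\rangle\!\!\Big\rangle , \label{sX}
\end{equation}
where ${\bf q}$ lies along the bisector of ${\bf v}$ and $\bar{\bf v}$, and $z=v_Fq\cos(\chi/2)$.

For $(T\tau)^{-2}\ll\epsilon\ll1$ the double integral is $\pi T/\xi\sqrt\epsilon$, with $\xi^2=7\zeta(3)v_F^2/32\pi^2T^2$, while the $Y$ term is at most logarithmic in $\epsilon$. For point impurities this gives $\delta\sigma_X=e^2v_F\tau/4\xi\sqrt\epsilon$ in the $s$-wave case, and $-1/15$ of that value in the $d$-wave case.

For $\epsilon\gg1$ the symmetry drops out:
\begin{equation}
\frac{d\,\delta\sigma}{dT}=\frac{2e^2}\pi\,\frac{\tau^2W(\pi)}\epsilon+O\!\left(\frac{e^2\tau}{\epsilon^2}\right). \label{tail}
\end{equation}
Indeed, the $u_1$ terms converge and contain $\im L=O(\epsilon^{-2})$. The $u_2$ term is $(e^2/\pi)\int_{\bf q}\int d\omega\,b\im(LY_T)$, with $Y_T=\int dz\,S_-^2Y/8T$. Its $T$ derivative converges at $\omega,v_Fq\sim T$. In the part with $b-{\rm sgn}\,\omega$, the frequency is thermal and $\im(LY_T)=O(q^{-3})$. The part with ${\rm sgn}\,\omega$ can be rotated to imaginary $\omega$, where $Y$ is homogeneous of degree $-2$ and the derivative costs two more powers of $T/\max(|\omega|,v_Fq)$. We may therefore put $L=1/\epsilon+O(\epsilon^{-2})$.

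For $z=i\Omega$, the average of $\Psi_0\bar\Psi_0/\phi\bar\phi$ over the direction of ${\bf q}$ is
\[
\frac1{\Omega^2+v_F^2q^2}\sum_n(-1)^ne^{in\chi}\left(\frac{v_Fq}{\Omega+\sqrt{\Omega^2+v_F^2q^2}}\right)^{2|n|}.
\]
Its ${\bf q}$ integral is $v_F^{-2}\delta(\chi-\pi)\ln(\Lambda/\Omega)$ plus a real term independent of $\Omega$. On the real axis this gives $\im\int_{\bf q}Y=-\frac12\tau^2W(\pi)\,{\rm sgn}\,z$, and the thermal average turns ${\rm sgn}\,z$ into $t$. Since $\int d\omega\,(bt-1)=-4T$, Eq.~(\ref{tail}) follows.

For point impurities the tail is $2e^2T\tau/\pi\epsilon$. This can be checked against the ballistic interaction correction of Zala, Narozhny and Aleiner \cite{ZNA}, which to first order in a short range interaction is $(e^2/\pi)T\tau(F_0^\rho+3F_0^\sigma)$. A contact attraction of running strength $1/\epsilon$ has $F_0^\rho=-F_0^\sigma=1/\epsilon$, and the two results agree. Without the term $g_1^2$ of item 1, the factor $1-\cos\pi=2$ would be lost.

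\item[4)] Let the clean layer have only small angle scattering, $|\chi|\sim\chi_0\ll1$, as produced by dopants outside the planes. By Eqs.~(\ref{clean}) and (\ref{sX}), the $Y$ term is $O(T\tau\chi_0^2)$, whereas $\delta\sigma_X\sim T\tau/\chi_0$. To leading order, at every $\epsilon$,
\begin{equation}
\delta\sigma=\frac{e^2}{\pi}\,T\tau^2\av{W|\chi|}\,\Phi(\epsilon),\qquad
\Phi=\Big\langle\phi^2\iint\frac{dx\,dy}{\sinh2y\,(\cosh2x+\cosh2y)}\,\frac{\Gamma}{(\epsilon+\Pi)^2+\Gamma^2}\Big\rangle . \label{Phi}
\end{equation}
Here $\omega=4Ty$, ${\bf q}=4Tx\,{\bf v}/v_F^2$, both integrals run over the real line, and
\[
\Pi-i\Gamma=\Big\langle\bar\phi^2\,\psi\Big(\frac12-i\,\frac{\omega-\bar{\bf v}\cdot{\bf q}}{4\pi T}\Big)\Big\rangle_{k'}-\psi\Big(\frac12\Big),
\]
with $\psi$ the digamma function. The function $\Phi$ depends only on the form factor and needs no cutoff.

Since $\Pi\ge0$ and $\Gamma$ has the sign of $y$, the integrand is positive. Its logarithmic slope in $\epsilon$ is $-2\epsilon(\epsilon+\Pi)/[(\epsilon+\Pi)^2+\Gamma^2]$. Therefore
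\[
0<-\,d\ln\Phi/d\ln\epsilon<2\qquad\mbox{for all }\epsilon>0 .
\]
The exponent tends to $1/2$ at small $\epsilon$ and to $2$ at large $\epsilon$. The prefactor $T$ only slows the decay, so no $1/\epsilon^3$ regime occurs at any temperature.

\item[5)] Nor can the abrupt bend of Ref.~\cite{Cim} be obtained by keeping only the AL term and changing the pair spectrum. Take any propagator $(\epsilon+x_{\bf q}-i\gamma_{\bf q}\omega/T)^{-1}$, with $x_{\bf q}\ge0$ and $\gamma_{\bf q}>0$ independent of $\epsilon$, static vertices and $b\approx2T/\omega$. The paraconductivity is then $f(\epsilon)=\int d\mu(x)\,(\epsilon+x)^{-3}$ with a positive measure $\mu$.

The Cauchy-Schwarz inequality gives $f\,d^2f/d\epsilon^2\ge\frac43(df/d\epsilon)^2$. The exponent $n=-d\ln f/d\ln\epsilon$ therefore obeys $dn/d\ln\epsilon\le n(1-n/3)$, so $n/[(3-n)\epsilon]$ cannot increase. If $n\le1.2$ at $\epsilon=0.2$, then $n\le1.8$ up to $\epsilon=0.45$, where the reported $1/\epsilon^3$ region ends.
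\end{itemize}

In conclusion, Eq.~(\ref{main}) gives the whole first order fluctuation conductivity, from the AL region to the short wavelength one, for any one-component singlet pairing and any nonmagnetic Born scattering. Its explicit limits, Eqs.~(\ref{dwave}), (\ref{tail}) and (\ref{Phi}), replace the $1/\epsilon^3$ law. We have not evaluated Eq.~(\ref{main}) numerically at intermediate $\epsilon$ and $T\tau$, and we have made no fit to data. The model also omits inelastic scattering and the pseudogap, both important in HTS. These effects, and the subtraction of the normal state background, remain candidate explanations for the measured downturn.

\begin{thebibliography}{99}
\bibitem{AL} L.G. Aslamazov and A.I. Larkin, Phys. Lett. A {\bf 26}, 238 (1968).
\bibitem{LV} A. Larkin and A. Varlamov, {\it Theory of Fluctuations in Superconductors} (Oxford University Press, 2005).
\bibitem{Cim} M.R. Cimberle, C. Ferdeghini, E. Giannini, D. Marr\'e, M. Putti, A. Siri, F. Federici and A. Varlamov, arXiv:cond-mat/9703090.
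\bibitem{RVV} L. Reggiani, R. Vaglio and A.A. Varlamov, Phys. Rev. B {\bf 44}, 9541 (1991).
\bibitem{Vidal} F. Vidal {\it et al.}, Europhys. Lett. {\bf 59}, 754 (2002).
\bibitem{Cap} S. Caprara, M. Grilli, B. Leridon and J. Lesueur, arXiv:cond-mat/0503705.
\bibitem{Dorin} V.V. Dorin {\it et al.}, Phys. Rev. B {\bf 48}, 12951 (1993).
\bibitem{Liv} D.V. Livanov, G. Savona and A.A. Varlamov, arXiv:cond-mat/0001433.
\bibitem{TSF} K.S. Tikhonov, G. Schwiete and A.M. Finkel'stein, arXiv:1205.6035.
\bibitem{SS} N.A. Stepanov and M.A. Skvortsov, Phys. Rev. B {\bf 97}, 144517 (2018). Equation numbers refer to arXiv:1711.07997.
\bibitem{Yip} S.-K. Yip, Phys. Rev. B {\bf 41}, 2612 (1990).
\bibitem{SL} N. Shah and A. Lopatin, arXiv:0705.1890.
\bibitem{LLL} L.S. Levitov, H. Lee and G.B. Lesovik, J. Math. Phys. {\bf 37}, 4845 (1996).
\bibitem{BN} W. Belzig and Yu.V. Nazarov, arXiv:cond-mat/0012112.
\bibitem{BL} D. Bagrets and A. Levchenko, arXiv:1407.4474.
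\bibitem{ZNA} G. Zala, B.N. Narozhny and I.L. Aleiner, Phys. Rev. B {\bf 64}, 214204 (2001).
\end{thebibliography}
\end{document}
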